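\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\fraknp}{\mathfrak{n}^+}
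\newcommand{\fraknm}{\mathfrak{n}^-}

\title[Log-Concavity for Symmetric Determinantal Rings]
{The Log-Concavity of $h$-Vectors of Symmetric Determinantal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every symmetric determinantal ring has a log-concave $h$-vector.
This follows from the log-concavity of the Hilbert functions of Artinian
algebras attached to prehomogeneous vector spaces of commutative parabolic type,
which include the Gorenstein algebras generated by their relative invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\bigoplus_{j\ge0}A_j$ be a standard graded algebra of Krull dimension
$\delta$ over a field. Its Hilbert series has the form
\[
\Hilb(A;q)=\sum_{j\ge0}(\dim A_j)\,q^j
=\frac{h_0+h_1q+\cdots+h_cq^c}{(1-q)^\delta}\qquad(h_c\ne0),
\]
and $(h_0,h_1,\ldots,h_c)$ is called the {\em $h$-vector} of $A$.
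If $A$ is Artinian, the $h$-vector is the Hilbert function.

\begin{definition}[Log-concavity]
A sequence $(h_0,\ldots,h_c)$ of non-negative real numbers is
{\em log-concave} if $h_j^2\ge h_{j-1}h_{j+1}$ for $0<j<c$.
A log-concave sequence of positive numbers is unimodal.
\end{definition}

Stanley \cite{St89} conjectured that the $h$-vector of a Cohen-Macaulay domain
is log-concave. This is false in general (Niesi-Robbiano \cite{NR}), and the
problem became to decide it for the classical examples of such domains.
Conca-Herzog \cite{CH} posed it for determinantal rings and their ladder
versions, and Rubey \cite{Ru} settled the case of $2\times2$ minors.

There are three classical families of determinantal rings. They come from
generic, alternating and symmetric matrices.
Enright-Hunziker \cite{EH} (see also Enright-Willenbring \cite{EW}) expressed
their $h$-vectors as specializations of characters of $GL_n$, $Sp_{2n}$ and
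$Spin_{2n}$, respectively.

For the first two families log-concavity can be extracted from recent work on
the Lorentzian polynomials of Br\"and\'en-Huh \cite{BH}.
For generic matrices the character is a Schur polynomial, and one combines
Huh-Matherne-M\'esz\'aros-St.~Dizier \cite{HMMS} with
Br\"and\'en-Leake-Pak \cite{BLP}.
For alternating matrices, symplectic tableaux turn the character into a
specialization of a flagged Schur polynomial, and the theorem of
Nguyen-Dang and Wang \cite{NDW} on key polynomials applies.
We do not claim these two cases as new.

These arguments rest on type A combinatorics, and we know of no such reduction
for the third family. Let $X$ be a generic symmetric matrix of size $N$, and
$I_{t+1}(X)$ the ideal of its minors of size $t+1$, where $0<t<N$.
The ring $\CC[X]/I_{t+1}(X)$ is Gorenstein exactly when $N-t$ is odd
(Goto \cite{Go}). In that case its $h$-vector is the Hilbert function of the
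Gorenstein algebra generated by the $t$-th power of a Pfaffian. This algebra
has the strong Lefschetz property (Nagaoka-Wachi \cite{NW}), so the
$h$-vector is unimodal. To our knowledge, log-concavity for general $t$ was
open for both parities, and so was unimodality when $N-t$ is even.

In this paper we prove that the $h$-vector of $\CC[X]/I_{t+1}(X)$ is
log-concave for all $N$ and $t$. The proof is uniform for all prehomogeneous
vector spaces of commutative parabolic type. It also shows that every
Gorenstein algebra treated in \cite{NW} has a log-concave Hilbert function,
including those generated by the powers of the cubic in 27 variables.

We start from the idea of \cite{NW}: the Artinian algebra is the irreducible
quotient of a generalized Verma module, and its grading is a weight
decomposition. Nagaoka-Wachi restrict this module to a subalgebra $\fraksl_2$.
We integrate over the whole compact group instead. The Hilbert series then
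becomes an average of $\det(qy+z)^s$ over two {\em independent} log-concave
random elements $y,z$ of a symmetric cone. We prove that such an average has
log-concave coefficients, using the localization method of
Lov\'asz-Simonovits \cite{LS}.

This paper is organized as follows.
Section~\ref{sec:pv} recalls the prehomogeneous vector spaces and the symmetric
cones that we need. The main theorem is stated in Section~\ref{sec:main}, and
Section~\ref{sec:proof} contains its proof.

\section{Prehomogeneous vector spaces and symmetric cones}
\label{sec:pv}

In this section we fix notation and collect standard facts.

\begin{definition}[Commutative parabolic type]
Let $\frakg$ be a complex simple Lie algebra, and
$\frakp=\frakk\oplus\fraknp$ a proper parabolic subalgebra whose nilpotent
radical $\fraknp$ is commutative. Write
$\frakg=\fraknm\oplus\frakk\oplus\fraknp$, and let $K$ be the connected group
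corresponding to the Levi subalgebra $\frakk$. We call $(K,\Ad,\fraknp)$ a
{\em prehomogeneous vector space of commutative parabolic type}.
It is {\em regular} if it has a non-constant relative invariant.
\end{definition}

The subalgebra $\frakp$ is determined by one simple root $\alpha_{i_0}$, which
is long. Let $\varpi$ be the corresponding fundamental weight.
Let $\gamma_1,\ldots,\gamma_r$ be a maximal family of mutually strongly
orthogonal long roots of $\fraknp$. Each $\gamma_i$ contains $\alpha_{i_0}$
with coefficient one, so $\varpi(\gamma_i^\vee)=1$.

The classification is given in Table~\ref{tbl}. The type records $\frakg$ and
$i_0$. The integers $d$ and $2b$ are multiplicities of restricted roots
(see Lemma~\ref{lem:polar}), and the last column is explained below.
We read $({\rm C}_1,1)$ and $({\rm D}_2,2)$ as $({\rm A}_1,1)$, and
$({\rm D}_3,3)$ as $({\rm A}_3,1)$.

\begin{table}[ht]
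\small
\begin{tabular}{llcccl}
\toprule
Type & $\fraknp$ & $r$ & $d$ & $b$ & $J$\\
\midrule
$({\rm A}_{p+p'-1},p)$, $p\le p'$ & $\Mat_{p,p'}$ & $p$ & $2$ & $p'-p$ & $\Herm_r(\CC)$\\
$({\rm B}_m,1)$, $({\rm D}_m,1)$ & $\CC^n$ ($n=2m-1,\,2m-2$) & $2$ & $n-2$ & $0$ & $\RR^{1,n-1}$\\
$({\rm C}_n,n)$ & $\Sym_n$ & $n$ & $1$ & $0$ & $\Herm_r(\RR)$\\
$({\rm D}_n,n)$, $n$ even & $\Alt_n$ & $n/2$ & $4$ & $0$ & $\Herm_r(\mathbb H)$\\
$({\rm D}_n,n)$, $n$ odd & $\Alt_n$ & $(n-1)/2$ & $4$ & $2$ & $\Herm_r(\mathbb H)$\\
$({\rm E}_6,1)$ & $\CC^{16}$ & $2$ & $6$ & $4$ & $\RR^{1,7}$\\
$({\rm E}_7,7)$ & $\CC^{27}$ & $3$ & $8$ & $0$ & $\Herm_3(\mathbb O)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Prehomogeneous vector spaces of commutative parabolic type}
\label{tbl}
\end{table}

The regular spaces are those with $b=0$.
The group $K$ has $r+1$ orbits on $\fraknp$. Their closures other than $\{0\}$
and $\fraknp$ are as follows.
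\medskip

\paragraph{\boldmath $({\rm A}_{p+p'-1},p)$, $({\rm C}_n,n)$ and $({\rm D}_n,n)$}
The varieties of generic, symmetric and alternating matrices of bounded rank.
Their ideals are generated by minors in the first two cases, and by Pfaffians
in the third.

\paragraph{\boldmath $({\rm B}_m,1)$ and $({\rm D}_m,1)$}
A quadric cone, with $h$-vector $(1,1)$.

\paragraph{\boldmath $({\rm E}_6,1)$}
The cone over the spinor tenfold, with $h$-vector $(1,5,5,1)$.

\paragraph{\boldmath $({\rm E}_7,7)$}
The cone over the Cayley plane, with $h$-vector $(1,10,28,28,10,1)$,
and a cubic hypersurface, with $h$-vector $(1,1,1)$. See \cite{EH2} for the
exceptional types.
\medskip

\begin{definition}[The algebra $A(s)$]
For a positive integer $s$, let
$M(s\varpi)=U(\frakg)\otimes_{U(\frakp)}\CC_{s\varpi}$ be the generalized Verma
module. As an $\fraknm$-module it is $R=S(\fraknm)\simeq\CC[\fraknp]$, and its
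maximal proper submodule is a homogeneous ideal of $R$.
We denote the quotient algebra by $A(s)=\bigoplus_jA(s)_j$.
\end{definition}

Thus $A(s)$ is a standard graded Artinian algebra. It is also the
finite-dimensional irreducible $\frakg$-module of highest weight $s\varpi$,
with highest weight vector $1$.
In the regular case let $\overline f\in\CC[\fraknm]$ be the basic relative
invariant, and let $R$ act on $\CC[\fraknm]$ by differentiation. Then
\[
A(s)=R/\Ann_R(\overline f^{\,s})
\]
by \cite[Proposition~16]{NW}. So $A(s)$ is the Gorenstein algebra generated by
$\overline f^{\,s}$.

The last column of Table~\ref{tbl} is the simple Euclidean Jordan algebra $J$
of rank $r$ and Peirce constant $d$. Each $x\in J$ has $r$ real eigenvalues,
with product $\det x$ and sum $\tr x$. Let $e$ be the unit of $J$. The elements
with positive eigenvalues form an open convex cone $\Omega$, called a
{\em symmetric cone}. We use two facts from Faraut-Kor\'anyi
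\cite[Chapter~III and Theorem~VI.2.3]{FK}.
\begin{enumerate}[(J1)]
\item
For $w\in\Omega$ the quadratic representation $P_w=P(w^{1/2})$ is a linear
automorphism of $J$ preserving $\Omega$. It satisfies $P_we=w$ and
$\det(P_wx)=\det w\det x$, and its Jacobian is $(\det w)^{(\dim J)/r}$.
\item
The image of the Lebesgue measure of $J$ under the eigenvalue map is a positive
multiple of $\prod_{i<j}|x_i-x_j|^d\,dx_1\cdots dx_r$.
\end{enumerate}
For $\Herm_r(\RR)$ the cone $\Omega$ consists of the positive definite
matrices, and $P_wx=w^{1/2}xw^{1/2}$.

\section{Main theorem}
\label{sec:main}

The following theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $(K,\Ad,\fraknp)$ be a prehomogeneous vector space of commutative parabolic
type.
\begin{enumerate}[(1)]
\item
The Hilbert function of $A(s)$ is log-concave for every positive integer $s$.
In particular, in the regular case $R/\Ann_R(\overline f^{\,s})$ has a
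log-concave Hilbert function.
\item
The coordinate ring of every $K$-orbit closure in $\fraknp$ has a log-concave
$h$-vector. In particular, if $X$ is a generic symmetric matrix of size $N$,
then the $h$-vector of $\CC[X]/I_{t+1}(X)$ is log-concave, and hence unimodal,
for every $0\le t\le N$.
\end{enumerate}
\end{theorem}

\begin{example}[Symmetric matrices]\label{ex:sym}
Let $N=6$ and $t=2$. The ring $\CC[X]/I_3(X)$ is not Gorenstein, and its
$h$-vector is
\[
(1,\;10,\;55,\;45,\;15).
\]
This is the Hilbert function of $A(2)$ of type $({\rm D}_5,5)$
(see Lemma~\ref{lem:EH}).
\end{example}

\begin{example}[Type $({\rm E}_7,7)$]
Let $\overline f$ be the cubic in 27 variables. The Hilbert functions of
$R/\Ann_R(\overline f)$ and $R/\Ann_R(\overline f^{\,2})$ are
\[
(1,27,27,1)\quad\text{and}\quad(1,27,378,651,378,27,1).
\]
\end{example}

\begin{remark}[Scope of the theorem]
The Hilbert series of $k[X]/I_{t+1}(X)$ for a symmetric $X$ does not depend on
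the field $k$, by the Gr\"obner basis of Conca \cite{Co}. So the last assertion
of Theorem~\ref{thm:main} holds over every field.

Our proof needs a compact group acting irreducibly on $A(s)$. It does not cover
ideals of minors of symmetric ladders.
\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}

We first reduce part (2) of Theorem~\ref{thm:main} to part (1). We then write
$\Hilb(A(s);q)$ as an integral over $\Omega\times\Omega$, and prove an
inequality for such integrals. The letter $C$, with or without a prime, denotes
a positive constant independent of $q$.

\subsection{$h$-vectors of orbit closures}

\begin{lemma}[$h$-vectors of determinantal rings, Enright-Hunziker \cite{EH}]
\label{lem:EH}
Let $t\ge1$. The $h$-vector of each of the following varieties is the Hilbert
function of $A(t)$ of the indicated type.
\begin{enumerate}[(1)]
\item Symmetric matrices of size $N$ and rank at most $t<N$:
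type $({\rm D}_n,n)$ with $n=N-t+1$.
\item Matrices of size $p\times p'$ and rank at most $t<p\le p'$:
type $({\rm A}_{p+p'-2t-1},\,p-t)$.
\item Alternating matrices of size $N$ and rank at most $2t\le N-2$:
type $({\rm C}_n,n)$ with $n=N-2t-1$.
\end{enumerate}
\end{lemma}

Since (1) is the case of main interest, we include a proof of it.
The substitution used below is classical (see Hua \cite{Hua}).

\begin{proof}[Proof of (1)]
By the first fundamental theorem of invariant theory, the coordinate ring $A$
is the ring of $O_t$-invariant polynomials on $\CC^t\otimes\CC^N$, with degrees
halved. Its dimension is $\delta=tN-\binom t2=tn+\binom t2$.
For real $z$ with $|z|<1$, Molien's formula gives
\[
\Hilb(A;z^2)=\int_{O_t(\RR)}\det(1-zg)^{-N}\,dg,
\]
where $dg$ is the Haar probability measure.

Set $M=(1-zg)^{-1}$ and $g'=(g-z)M$. The map $g\mapsto g'$ is a diffeomorphism
of $O_t(\RR)$, and $\det(1+zg')=(1-z^2)^t\det M$.
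Its differential sends $g\xi$, with $\xi$ alternating, to
$g'\cdot(1-z^2)\,{}^t\!M\xi M$. Hence its Jacobian is
$(1-z^2)^{\binom t2}(\det M)^{t-1}$. As $n+t-1=N$, we obtain
\[
\int_{O_t(\RR)}\det(1+zg')^n\,dg'=(1-z^2)^\delta\Hilb(A;z^2).
\]

The left-hand side is the Hilbert series, in the variable $z$, of the algebra
of $O_t$-invariants in the exterior algebra $\bigwedge(\CC^t\otimes\CC^n)$.
Let $\xi_{ki}$ ($1\le k\le t$, $1\le i\le n$) be the exterior generators.
By the first fundamental theorem again, the invariants are generated by the
elements $\omega_{ij}=\sum_k\xi_{ki}\xi_{kj}$.

Now $\bigwedge(\CC^t\otimes\CC^n)$ is the $t$-th tensor power of the spin module
$\bigwedge\CC^n$ of $\mathfrak{so}_{2n}$. The element $1$ is a highest weight
vector of weight $t\varpi$, and $\fraknm$ acts by multiplication by the
$\omega_{ij}$. So the algebra of invariants is the submodule generated by $1$.
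It is a finite-dimensional highest weight module, hence irreducible, and
therefore it is $A(t)$ with degrees doubled.
\end{proof}

\subsection{The Hilbert series of $A(s)$ as an integral}

Let $\fraku$ be a compact real form of $\frakg$ such that $\fraku\cap\frakk$ is
a real form of $\frakk$. Let $U$ be the simply connected group of $\fraku$, and
$K_0\subset U$ the connected subgroup corresponding to $\fraku\cap\frakk$.
Choose root vectors $X_i\in\fraknp$ and $Y_i\in\fraknm$ for $\pm\gamma_i$ such
that $[X_i,Y_i]=\gamma_i^\vee$ and $X_i-Y_i\in\fraku$.
By strong orthogonality they generate $r$ commuting copies of $\fraksl_2$. Set
\[
a_\theta=\exp\sum_{i=1}^r\theta_i(X_i-Y_i)\in U\qquad(\theta\in\RR^r).
\]

\begin{lemma}[Polar coordinates on $U/K_0$]\label{lem:polar}
For every continuous $K_0$-biinvariant function $\Phi$ on $U$,
\[
\int_U\Phi(u)\,du=C\int_{[0,2\pi]^r}\Phi(a_\theta)
\prod_i|\sin2\theta_i|\,|\sin\theta_i|^{2b}
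\prod_{i<j}|\sin^2\theta_i-\sin^2\theta_j|^d\,d\theta,
\]
where $C$ does not depend on $\Phi$.
\end{lemma}

\begin{proof}
By Moore \cite{Mo}, the positive restricted roots of the Hermitian symmetric
space $U/K_0$ are $2\theta_i$, $\theta_i\pm\theta_j$ and $\theta_i$, with
multiplicities $1$, $d$ and $2b$. The density in polar coordinates is the
product of $|\sin\alpha(\theta)|$ over these roots $\alpha$, taken with
multiplicity \cite[Chapter~I, Theorem~5.10]{He}. Finally,
$\sin(\theta_i+\theta_j)\sin(\theta_i-\theta_j)=\sin^2\theta_i-\sin^2\theta_j$.
\end{proof}

The next proof uses the usual expression of a trace as an average over coherent
states.

\begin{proposition}[Integral over a cube]\label{prop:cube}
We have
\[
\Hilb(A(s);q)=C\int_{[0,1]^r}\prod_{i=1}^r(qx_i+1-x_i)^s\,x_i^b
\prod_{i<j}|x_i-x_j|^d\,dx_1\cdots dx_r.
\]
\end{proposition}

\begin{proof}
Give $A(s)$ a $U$-invariant inner product in which the highest weight vector
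$v=1$ has norm one. Let $T$ be the operator that acts on $A(s)_j$ by $q^j$.
Since $A(s)$ is an irreducible $U$-module, Schur's lemma gives
\[
\Hilb(A(s);q)=\tr T=\dim A(s)\int_U\langle Tuv,uv\rangle\,du.
\]
The group $K_0$ preserves the grading, so it commutes with $T$. It acts on $v$
by a unitary character. Hence $\Phi(u)=\langle Tuv,uv\rangle$ is
$K_0$-biinvariant.

For each of the $r$ copies of $\fraksl_2$, the vector $v$ is a highest weight
vector of weight $s\varpi(\gamma_i^\vee)=s$. So under their sum it generates
$S^s(\CC^2)^{\otimes r}$. Each $Y_i$ raises the degree by one. Therefore $T$
acts on this submodule as $\mathrm{diag}(1,q)$ does on every factor $\CC^2$,
while $a_\theta$ acts on the $i$-th factor as the rotation through $\theta_i$.
It follows that
\[
\Phi(a_\theta)=\prod_{i=1}^r(\cos^2\theta_i+q\sin^2\theta_i)^s.
\]
Apply Lemma~\ref{lem:polar} and substitute $x_i=\sin^2\theta_i$, for which
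$|dx_i|=|\sin2\theta_i|\,d\theta_i$.
\end{proof}

\begin{example}[Type $({\rm D}_4,4)$]
Let $s=1$. Here $r=2$, $d=4$ and $b=0$. On $[0,1]^2$ the integrals of
$(x_1-x_2)^4$ and $x_1x_2(x_1-x_2)^4$ are $1/15$ and $1/120$.
By the symmetry $x_i\mapsto1-x_i$, the integral in
Proposition~\ref{prop:cube} is $(1+6q+q^2)/120$.
Indeed $(1,6,1)$ is the $h$-vector of the symmetric matrices of size four and
rank at most one.
\end{example}

The coefficients $x_i$ and $1-x_i$ in Proposition~\ref{prop:cube} depend on each
other. We separate them by the change of variables that relates the beta and
gamma integrals of a symmetric cone \cite[Chapter~VII]{FK}.

\begin{proposition}[Integral over two cones]\label{prop:cone}
We have
\[
\Hilb(A(s);q)=C'\int_\Omega\int_\Omega\det(qy+z)^s\,
(\det y)^b\exp(-\tr y)\exp(-\tr z)\,dy\,dz.
\]
\end{proposition}

\begin{proof}
Let $B=\{x\in\Omega\mid e-x\in\Omega\}$. By (J1) the map
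\[
(w,x)\mapsto(y,z)=(P_wx,\;P_w(e-x))
\]
is a diffeomorphism from $\Omega\times B$ onto $\Omega\times\Omega$. It
satisfies $y+z=w$ and $dy\,dz=(\det w)^{(\dim J)/r}\,dx\,dw$.
So the double integral equals
\[
\int_\Omega(\det w)^{s+b+(\dim J)/r}\exp(-\tr w)\,dw\cdot
\int_B\det(qx+e-x)^s(\det x)^b\,dx.
\]
The first factor is a positive constant. By (J2) the second factor is a
positive multiple of the integral in Proposition~\ref{prop:cube}.
\end{proof}

\subsection{Lorentzian polynomials}

Lorentzian polynomials are certain homogeneous polynomials with non-negative
coefficients \cite{BH}; we include the zero polynomial. For
$G=\sum_\alpha c_\alpha x^\alpha$ write
$\mathcal N(G)=\sum_\alpha c_\alpha x^\alpha/\alpha!$, where
$\alpha!=\prod_i\alpha_i!$. We need only the following properties.
\begin{enumerate}[(L1)]
\item
A homogeneous polynomial with non-negative coefficients is Lorentzian if it has
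no zero with all variables in the open upper half-plane. Limits of Lorentzian
polynomials of a fixed degree are Lorentzian \cite[Section~2.1]{BH}.
\item
Products of Lorentzian polynomials are Lorentzian \cite[Corollary~2.32]{BH}.
\item
If $\mathcal N(\sum_ic_iu^iv^{m-i})$ is Lorentzian, then $(c_i)$ is log-concave
\cite[Example~2.26]{BH}.
\item
If $\mathcal N(G(x_1,x_2,x_3,\ldots))$ is Lorentzian, then so is
$\mathcal N(G(x_1,x_1,x_3,\ldots))$ \cite[Lemma~4.8]{BLP}.
\end{enumerate}

\begin{definition}[Lorentzian on a cone]
Let $\Gamma$ be a closed convex cone in a finite-dimensional real vector space.
A homogeneous polynomial $f$ on this space is {\em Lorentzian on $\Gamma$} if
$f(x_1a_1+\cdots+x_ka_k)$ is a Lorentzian polynomial in $x_1,\ldots,x_k$ for all
$k$ and all $a_1,\ldots,a_k\in\Gamma$.
\end{definition}

The following lemma is well known.

\begin{lemma}[Determinant of a symmetric cone]\label{lem:det}
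The polynomial $\det^s$ is Lorentzian on $\overline\Omega$, and $\log\det$ is
concave on $\Omega$.
\end{lemma}

\begin{proof}
Let $w\in\Omega$ and $\xi\in J$, and let $\mu_1,\ldots,\mu_r$ be the eigenvalues
of $P_w^{-1}\xi$. By (J1),
\[
\det(w+\tau\xi)=\det w\prod_{k=1}^r(1+\tau\mu_k)\qquad(\tau\in\CC).
\]
The $\mu_k$ are real. Hence $\log\det$ is concave along every line in $\Omega$,
and $\det(\xi+\sqrt{-1}\,w)\ne0$.

Let $a_1,\ldots,a_k\in\Omega$. By the last remark, $\det(\sum x_ia_i)$ has no
zero with all $x_i$ in the open upper half-plane. The nonzero coefficients of a
homogeneous polynomial with this property all have the same argument
\cite[Theorem~6.1]{COSW}. They are positive here, since $\det(\sum a_i)>0$.
Now apply (L1) and (L2), and pass to the limit for $a_i\in\overline\Omega$.
\end{proof}

\subsection{Averages of Lorentzian polynomials}

In this subsection $f$ is Lorentzian on $\Gamma$ and has degree $m$. Write
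\[
f(uy+vz)=\sum_{j=0}^mc_j(y,z)\,u^jv^{m-j}.
\]
Each $c_j$ is a polynomial that is non-negative on $\Gamma\times\Gamma$.
For finite measures $\mu,\nu$ on $\Gamma$ with finite moments, set
\[
h_j(\mu,\nu)=\iint c_j(y,z)\,d\mu(y)\,d\nu(z).
\]
Our aim is the following.

\begin{proposition}[Log-concavity of averages]\label{prop:avg}
If $\mu$ and $\nu$ have log-concave densities, then the sequence
$(h_j(\mu,\nu))_{0\le j\le m}$ is log-concave.
\end{proposition}

This is related to the moment inequalities of Borell \cite{Bo} for concave
functions. When $f$ is a volume polynomial of convex bodies, it can be obtained
from the Alexandrov-Fenchel inequality in a higher dimension, in the spirit of
Stanley \cite{St81}. We do not assume any such realization of $f$, and reduce to
segments instead.

\begin{definition}[Exponential needle]
An {\em exponential needle} in a convex set $D$ is a positive multiple of the
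image of the measure $\exp(\kappa\tau)\,d\tau$ on $[0,1]$ under a map
$\tau\mapsto(1-\tau)a_0+\tau a_1$. Here $\kappa\in\RR$ and $a_0,a_1\in D$.
The case $a_0=a_1$ is allowed.
\end{definition}

We use the localization method in the form given by Fradelizi-Gu\'edon.

\begin{lemma}[Localization, {\cite[Theorems~1 and~2]{FG}}]\label{lem:loc}
Let $D$ be a compact convex set, $\mu$ a log-concave measure on $D$, and
$g_1,g_2$ continuous functions on $D$. If $\int g_1\,d\mu>0$ and
$\int g_2\,d\mu>0$, then the same two inequalities hold for some exponential
needle in $D$.
\end{lemma}

\begin{proof}
The cited theorems state the following. Among the log-concave probability
measures on $D$ that give a continuous function $g$ a non-negative integral,
the integral of $g_2$ is maximized by a Dirac measure or by a measure with
log-affine density on a segment. Normalize $\mu$, and take
$g=g_1-\int g_1\,d\mu$.
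\end{proof}

\begin{lemma}[The case of two needles]\label{lem:needle}
If $\mu$ and $\nu$ are exponential needles in $\Gamma$, then
$(h_j(\mu,\nu))_{0\le j\le m}$ is log-concave.
\end{lemma}

\begin{proof}
Let $\mu$ be given by $a_0,a_1,\kappa$, and $\nu$ by $a_0',a_1',\kappa'$.
On $[0,1]$ the function $\exp(\kappa\tau)$ is the uniform limit of
$(1+\kappa\tau/p)^p$ as $p\to\infty$. So it suffices to treat the weights
\[
\bigl((1-\tau)+\beta\tau\bigr)^p\,d\tau\quad\text{and}\quad
\bigl((1-\tau')+\beta'\tau'\bigr)^p\,d\tau',
\]
where $p$ is a positive integer and $\beta,\beta'>0$. Let $h_j$ be the resulting
numbers. By (L2) the polynomial
\[
F(x_0,x_1,x_0',x_1')=f(x_0a_0+x_1a_1+x_0'a_0'+x_1'a_1')\,
(x_0+\beta x_1)^p\,(x_0'+\beta'x_1')^p
\]
is Lorentzian of degree $m+2p$. By homogeneity,
\[
\sum_{j=0}^mh_j\,u^{j+p}v^{m-j+p}
=\int_0^1\!\!\int_0^1
F\bigl(u(1-\tau),\,u\tau,\,v(1-\tau'),\,v\tau'\bigr)\,d\tau\,d\tau'.
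\]
Write $F=\mathcal N(G)$ and $G(u,u,v,v)=\sum_ie_iu^iv^{m+2p-i}$.
Applying (L4) twice and then (L3), we see that $(e_i)$ is log-concave. Since
\[
\int_0^1\frac{(1-\tau)^k}{k!}\,\frac{\tau^l}{l!}\,d\tau=\frac1{(k+l+1)!}
\]
depends only on $k+l$, we obtain
\[
h_j=\frac{e_{j+p}}{(j+p+1)!\,(m-j+p+1)!}.
\]
This is a termwise product of three log-concave sequences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
Write $h_j=h_j(\mu,\nu)$, and suppose that $h_j^2<h_{j-1}h_{j+1}$ for some $j$.
Then $h_{j-1}$ and $h_{j+1}$ are positive, and we can choose $\lambda>0$ with
\begin{equation}\label{eq:strict}
h_j<\lambda h_{j-1}\quad\text{and}\quad\lambda h_j<h_{j+1}.
\end{equation}
In other words, the two polynomials
\[
g_1=\lambda c_{j-1}-c_j\quad\text{and}\quad g_2=c_{j+1}-\lambda c_j
\]
have positive integrals with respect to $\mu\otimes\nu$. By dominated
convergence this remains true when $\mu$ and $\nu$ are restricted to the
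intersection $D$ of $\Gamma$ with a large closed ball. The restricted measures
are still log-concave, and we denote them again by $\mu$ and $\nu$.

Apply Lemma~\ref{lem:loc} to $\mu$ and the functions
$y\mapsto\int g_i(y,z)\,d\nu(z)$ ($i=1,2$). We obtain an exponential needle
$\mu'$ in $D$ such that $g_1$ and $g_2$ have positive integrals with respect to
$\mu'\otimes\nu$. Apply the lemma again, to $\nu$ and the functions
$z\mapsto\int g_i(y,z)\,d\mu'(y)$. We obtain an exponential needle $\nu'$ in $D$
such that \eqref{eq:strict} holds for the numbers $h_i'=h_i(\mu',\nu')$.

As $h_j'\ge0$, multiplying these two inequalities gives
$(h_j')^2<h_{j-1}'h_{j+1}'$. This contradicts Lemma~\ref{lem:needle}.
\end{proof}

\begin{remark}[Role of independence]
We localize one variable at a time, which is possible because the measure is a
product. This is why we passed from Proposition~\ref{prop:cube} to
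Proposition~\ref{prop:cone}.
\end{remark}

\subsection{Proof of the main theorem}

Set $\Gamma=\overline\Omega$ and $f=\det^s$, so that $m=rs$.
Define measures on $\Omega$ by
\[
d\mu(y)=(\det y)^b\exp(-\tr y)\,dy,\qquad d\nu(z)=\exp(-\tr z)\,dz.
\]
They have finite moments, since $\tr$ is positive on
$\overline\Omega\setminus\{0\}$. By Lemma~\ref{lem:det}, $f$ is Lorentzian on
$\Gamma$, and both densities are log-concave because $b\ge0$.
Comparing coefficients of $q^j$ in Proposition~\ref{prop:cone}, we have
\[
\dim A(s)_j=C'\,h_j(\mu,\nu)\qquad(0\le j\le rs),
\]
and $A(s)_j=0$ for $j>rs$. Proposition~\ref{prop:avg} now proves part (1) of
Theorem~\ref{thm:main}.

We turn to part (2). The orbit closures $\{0\}$ and $\fraknp$ have $h$-vector
$(1)$. In types $({\rm A}_{p+p'-1},p)$, $({\rm C}_n,n)$ and $({\rm D}_n,n)$,
Lemma~\ref{lem:EH} identifies the $h$-vector of every other orbit closure with
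the Hilbert function of some $A(t)$. It is log-concave by part (1). Its terms
are positive because $A(t)$ is standard graded, so it is also unimodal.
The remaining $h$-vectors are
\[
(1,1),\quad(1,5,5,1),\quad(1,10,28,28,10,1),\quad(1,1,1),
\]
and they are log-concave. This completes the proof of Theorem~\ref{thm:main}.
\qed

\begin{example}[Symmetric matrices]
Let $X$ be a generic symmetric matrix of size $N$, let $0<t<N$, and set
$r=\lfloor(N-t+1)/2\rfloor$. The proof shows that the $h$-vector of
$\CC[X]/I_{t+1}(X)$ is proportional to the sequence of coefficients of
\[
\int_\Omega\int_\Omega\det(qy+z)^t\,(\det y)^b\exp(-\tr y-\tr z)\,dy\,dz.
\]
Here $\Omega$ is the cone of positive definite {\em quaternionic} Hermitian
matrices of size $r$. We have $b=0$ when $N-t$ is odd, which is the Gorenstein
case, and $b=2$ when $N-t$ is even. Example~\ref{ex:sym} is the case $r=t=b=2$.
\end{example}

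\begin{thebibliography}{99}

\bibitem{Bo}
C.~Borell, Complements of Lyapunov's inequality,
{\em Math. Ann.} 205 (1973), 323--331.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh, Lorentzian polynomials,
{\em Ann. of Math.} (2) 192 (2020), 821--891.

\bibitem{BLP}
P.~Br\"and\'en, J.~Leake and I.~Pak,
Lower bounds for contingency tables via Lorentzian polynomials,
{\em Israel J. Math.} 253 (2023), 43--90.

\bibitem{COSW}
Y.-B.~Choe, J.~Oxley, A.~Sokal and D.~Wagner,
Homogeneous multivariate polynomials with the half-plane property,
{\em Adv. in Appl. Math.} 32 (2004), 88--187.

\bibitem{Co}
A.~Conca, Gr\"obner bases of ideals of minors of a symmetric matrix,
{\em J. Algebra} 166 (1994), 406--421.

\bibitem{CH}
A.~Conca and J.~Herzog,
On the Hilbert function of determinantal rings and their canonical module,
{\em Proc. Amer. Math. Soc.} 122 (1994), 677--681.

\bibitem{EH}
T.~Enright and M.~Hunziker,
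Resolutions and Hilbert series of determinantal varieties and unitary highest
weight modules, {\em J. Algebra} 273 (2004), 608--639.

\bibitem{EH2}
T.~Enright and M.~Hunziker,
Resolutions and Hilbert series of the unitary highest weight modules of the
exceptional groups, {\em Represent. Theory} 8 (2004), 15--51.

\bibitem{EW}
T.~Enright and J.~Willenbring,
Hilbert series, Howe duality and branching for classical groups,
{\em Ann. of Math.} (2) 159 (2004), 337--375.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi, {\em Analysis on Symmetric Cones},
Oxford University Press, 1994.

\bibitem{FG}
M.~Fradelizi and O.~Gu\'edon,
The extreme points of subsets of $s$-concave probabilities and a geometric
localization theorem, {\em Discrete Comput. Geom.} 31 (2004), 327--335.

\bibitem{Go}
S.~Goto, On the Gorensteinness of determinantal loci,
{\em J. Math. Kyoto Univ.} 19 (1979), 371--374.

\bibitem{He}
S.~Helgason, {\em Groups and Geometric Analysis}, Academic Press, 1984.

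\bibitem{Hua}
L.~K.~Hua, {\em Harmonic Analysis of Functions of Several Complex Variables in
the Classical Domains}, American Mathematical Society, 1963.

\bibitem{HMMS}
J.~Huh, J.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier,
Logarithmic concavity of Schur and related polynomials,
{\em Trans. Amer. Math. Soc.} 375 (2022), 4411--4427.

\bibitem{LS}
L.~Lov\'asz and M.~Simonovits,
Random walks in a convex body and an improved volume algorithm,
{\em Random Structures Algorithms} 4 (1993), 359--412.

\bibitem{Mo}
C.~C.~Moore, Compactifications of symmetric spaces II: The Cartan domains,
{\em Amer. J. Math.} 86 (1964), 358--378.

\bibitem{NW}
T.~Nagaoka and A.~Wachi,
The strong Lefschetz property of Gorenstein algebras generated by relative
invariants, arXiv:2403.05492.

\bibitem{NDW}
K.-H.~Nguyen-Dang and Z.~Wang, Chern flow and Chern moment algebras,
arXiv:2609.02850.

\bibitem{NR}
G.~Niesi and L.~Robbiano,
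Disproving Hibi's conjecture with CoCoA or projective curves with bad Hilbert
functions, in {\em Computational Algebraic Geometry (Nice, 1992)},
Progr. Math. 109, Birkh\"auser, 1993, 195--201.

\bibitem{Ru}
M.~Rubey, The $h$-vector of a ladder determinantal ring cogenerated by
$2\times2$ minors is log-concave, arXiv:math/0205212.

\bibitem{St81}
R.~Stanley, Two combinatorial applications of the Aleksandrov-Fenchel
inequalities, {\em J. Combin. Theory Ser. A} 31 (1981), 56--65.

\bibitem{St89}
R.~Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and
geometry, {\em Ann. New York Acad. Sci.} 576 (1989), 500--535.

\end{thebibliography}

\end{document}
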